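\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title{An Alexandrov-Fenchel inequality without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\noindent \textbf{MR(2020)Subject Classification} 53C42, 52A40, 58E05}

\begin{abstract}
For $2\le n\le 7$ we prove the sharp inequality
$(\int_M|\sigma_{n-1}|)^2\ge \frac{2n}{n-1}|\mathbb{S}^n|\int_M\sigma_{n-2}$
for the boundary $M$ of every smooth bounded domain in $\mathbb{R}^{n+1}$, and for every closed immersed hypersurface when $n$ is even. In these dimensions this establishes the top-order Alexandrov-Fenchel inequality for all $(n-1)$-convex domains, of any topology.
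\end{abstract}

\maketitle

\section{Introduction}

The Alexandrov-Fenchel inequalities say that balls minimize each quermassintegral among convex bodies on which a lower one is prescribed \cite{Sch}. A long-standing problem is to decide how much of the convexity is needed. We study it in the following class of domains.

\begin{definition}
An \textbf{immersed domain} is a compact $(n+1)$-manifold $\Omega$ with boundary $M$, together with a smooth immersion $X:\Omega\to\R^{n+1}$. Let $\nu$ be the outward unit normal of $M$, and let $\sigma_k$ be the $k$-th elementary symmetric function of its principal curvatures. The \textbf{quermassintegrals} of $\Omega$ are
\[\A_k(\Omega)=\int_M\sigma_k\,d\mu_g,\qquad 0\le k\le n-1.\]
We call $\Omega$ \textbf{$k$-convex} if $\sigma_1,\dots,\sigma_k\ge0$ on $M$.
\end{definition}

Every smooth bounded domain in $\R^{n+1}$ is an example. For $l<k$, let $\xi_{k,l}$ be the increasing function such that
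\begin{equation}\label{AF}
\A_k(\Omega)\ge\xi_{k,l}(\A_l(\Omega))
\end{equation}
is an equality on balls.

For convex domains, the analogues of \eqref{AF} are now known in all space forms. In the sphere, Chen and Sun \cite{CS} proved the case $l=k-2$, and Luo, Wei and Zhou \cite{LWZ} obtained the whole family. The hyperbolic case is due to Wei and Zhang \cite{WZ}.

It has been expected since the work of Trudinger \cite{Tr} that \eqref{AF} holds for every $k$-convex domain in $\R^{n+1}$. Guan and Li \cite{GL} proved this for star-shaped domains, and Li \cite{Li} for spiral-star-shaped ones. Chang and Wang \cite{CW} obtained non-sharp constants for $(k+1)$-convex domains. For $k=1$, Huisken proved the inequality for outward-minimizing domains (see \cite{GL,AFM}). Axisymmetric hypersurfaces were treated in \cite{DHMT,SW}, where $|\sigma_k|$ is also used to remove the sign condition. Recently, Li and Li proved the top-order inequality under a topological assumption.

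\begin{theorem}\label{LL}
(see Theorem 1.2 in \cite{LL1})
Let $M\subset\R^{n+1}$, $n\ge2$, be a smooth embedded hypersurface diffeomorphic to $\Sn$, with $\sigma_1,\dots,\sigma_{n-1}>0$. Then
\[\Big(\int_M\sigma_{n-1}\,d\mu_g\Big)^2\ge\frac{2n}{n-1}|\Sn|\int_M\sigma_{n-2}\,d\mu_g,\]
with equality only for round spheres.
\end{theorem}

For embedded surfaces, both the topological and the curvature assumptions have since been removed.

\begin{theorem}\label{surf}
(see \cite{LL2,P1,P2})
Every smooth closed embedded surface $M\subset\R^3$ satisfies $(\int_M|\sigma_1|\,d\mu_g)^2\ge16\pi|M|$.
\end{theorem}

Our main result shows that this phenomenon persists in higher dimensions.

\begin{theorem}\label{main}
Let $2\le n\le7$. Suppose that either
\begin{enumerate}
\item[(a)] $M$ is the boundary of an immersed domain in $\R^{n+1}$, or
\item[(b)] $n$ is even and $M$ is any smooth closed hypersurface immersed in $\R^{n+1}$.
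\end{enumerate}
Then
\begin{equation}\label{e-main}
\Big(\int_M|\sigma_{n-1}|\,d\mu_g\Big)^2\ge\frac{2n}{n-1}|\Sn|\int_M\sigma_{n-2}\,d\mu_g.
\end{equation}
Equality holds if and only if $M$ is embedded as a round sphere.
\end{theorem}

In case (b) neither integrand depends on the choice of normal, so $M$ need not be orientable. For $n=2$, the theorem extends Theorem \ref{surf} to all immersed surfaces. For $n=3$, it says that the scalar curvature and the mean curvature of the boundary of any smooth bounded domain in $\R^4$ satisfy
\[\Big(\int_M|\mathrm{Scal}|\,d\mu_g\Big)^2\ge24\pi^2\int_MH\,d\mu_g.\]
To our knowledge, for $n\ge3$ this is the first sharp inequality between two of the curvature integrals in \eqref{AF} that assumes nothing about curvature, topology or symmetry. It contains the following case of the conjecture on $k$-convex domains.

\begin{corollary}
Let $2\le n\le7$. Every $(n-1)$-convex immersed domain in $\R^{n+1}$ satisfies $\A_{n-1}(\Omega)\ge\xi_{n-1,n-2}(\A_{n-2}(\Omega))$, with equality if and only if $M$ is a round sphere.
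\end{corollary}

The main step is a comparison with the convex hull, which holds in every dimension.

\begin{theorem}\label{hull}
Let $n\ge2$. Let $M$ be as in (a) with $\Omega$ connected, or as in (b) with $M$ connected. If the convex hull $K$ of $X(M)$ lies in a closed ball of radius $\rho$, then
\begin{equation}\label{e-hull}
\rho\int_M|\sigma_{n-1}|\,d\mu_g-\frac{2}{n-1}\int_M\sigma_{n-2}\,d\mu_g\ \ge\ \rho\,\A_{n-1}(K)-\frac{2}{n-1}\A_{n-2}(K).
\end{equation}
\end{theorem}

Letting $\rho\to\infty$ gives $\int_M|\sigma_{n-1}|\,d\mu_g\ge\A_{n-1}(K)$. For $n=2$ this is the mean width estimate of Topping \cite{To} and Miura \cite{Mi}.

As in the work of Li and Li \cite{LL1,LL2}, which is the closest to ours, we work on the sphere of directions and follow the components of the sets cut out of $\Omega$ by height functions. The proof of Theorem \ref{LL} uses the fact that no saddle of a height function closes a loop, and this fails for other topologies. We instead pair each local minimum, other than the lowest, with the saddle at which its component joins a lower one. This is the elder rule of persistent homology \cite{EH}. If the paired critical values are $0<a<b$, we give the two points the weights $a$ and $a^2/b$, and we give unpaired saddles the weight zero. Picone's identity then makes the contribution of each pair nonnegative. The new point is that every change of the pairing also contributes with a favorable sign.

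To pass from Theorem \ref{hull} to Theorem \ref{main}, we bound the circumradius of $K$ by its mean width and its own Alexandrov-Fenchel deficit. Only this step uses $n\le7$. We do not know whether \eqref{e-main} holds for $n\ge8$, and we do not treat \eqref{AF} for $k<n-1$.

The paper is organized as follows. Section 2 collects facts on support functions and Morse theory. In Section 3 we construct the weight and prove Theorem \ref{hull}. In Section 4 we estimate the circumradius and prove Theorem \ref{main}.

\section{Setting and general facts}

We write $A=d\nu$ for the shape operator, so that $A=I$ on the unit sphere. We set $p_k=\sigma_k/\binom nk$ and $u=\langle X,\nu\rangle$. Throughout, $d\xi$ is the uniform \emph{probability} measure on $\Sn$.

\begin{proposition}[Minkowski identity, \cite{Hs}]\label{Mink}
On a closed oriented hypersurface immersed in $\R^{n+1}$,
\[\int_Mu\,p_{n-1}\,d\mu_g=\int_Mp_{n-2}\,d\mu_g.\]
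\end{proposition}

For a compact convex set $K$ with support function $h:\Sn\to\R$, put
\[r=r(K)=\int_{\Sn}h\,d\xi,\qquad s=s(K)=\int_{\Sn}\Big(h^2-\frac1n|\nabla h|^2\Big)d\xi.\]
These quantities are translation invariant and continuous in the Hausdorff metric, and $2r$ is the mean width. Moreover (see \cite{Sch,Gr}),
\begin{equation}\label{rs}
\A_{n-1}(K)=n|\Sn|\,r,\qquad \A_{n-2}(K)=\binom n2|\Sn|\,s.
\end{equation}
If $h=\sum_lh_l$ is the expansion in spherical harmonics, then
\begin{equation}\label{delta}
\delta:=r^2-s=\sum_{l\ge2}\lambda_l\|h_l\|^2,\qquad \lambda_l=\frac{(l-1)(l+n)}{n},
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(d\xi)$. Thus $\delta\ge0$, with equality only for balls and points.

Next we recall Morse theory on a manifold with boundary. Let $f$ be a smooth function on $\Omega$ with $df\ne0$ everywhere. By its critical points, critical values and indices we always mean those of $f|_M$.

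\begin{lemma}[\cite{Br,La}]\label{Morse}
If $c$ is not a critical value, then $\{f\le c\}\subset\Omega$ moves by an isotopy under small changes of $f$ and $c$. Suppose that the level increases past a nondegenerate critical point $x$ of index $i$. If $\partial_\nu f(x)>0$, the homotopy type of the sublevel set does not change. If $\partial_\nu f(x)<0$, it changes by attaching an $i$-cell, namely a small descending disc of $f|_M$ at $x$.
\end{lemma}

A function on $M$ is \emph{excellent} if its critical points are nondegenerate and have distinct values. A smooth family $(f_\theta)_{\theta\in\R/2\pi\mathbb Z}$ is \emph{generic} if $f_\theta$ is excellent except at finitely many parameters $\theta_0$, at each of which one of the following occurs.
\begin{itemize}
\item \emph{Crossing.} All critical points are nondegenerate, and exactly two of them share a value.
\item \emph{Birth or death.} The critical points have distinct values, and exactly one of them, $x_0$, is degenerate. On one side of $\theta_0$ there are no critical points near $x_0$. On the other side there are exactly two, of consecutive indices, and they tend to $x_0$ as $\theta\to\theta_0$.
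\end{itemize}

We parametrize great circles by $\xi(\theta)=\cos\theta\,e_1+\sin\theta\,e_2$, and give the orthonormal pairs $(e_1,e_2)$ their invariant probability measure.

\begin{lemma}\label{generic}
The immersion $X$ can be approximated in $C^\infty$ by immersions $\tilde X$ such that the family $\langle\tilde X,\xi(\theta)\rangle|_M$ is generic for almost every great circle.
\end{lemma}

\begin{proof}
By Cerf's theory \cite{Ce}, a family is generic as soon as the maps
\[(\theta,x_1,\dots,x_m)\mapsto\big(j^3f_\theta(x_1),\dots,j^3f_\theta(x_m)\big),\qquad m\le4,\quad x_i\ \text{distinct},\]
are transverse to finitely many submanifolds of the multijet bundles. These describe critical points with prescribed degeneracies and coincidences of values.

Embed $\Omega$ in some $\R^L$, and let $\mathcal P$ be the space of polynomial maps $\R^L\to\R^{n+1}$ of degree at most $15$. Its elements realize arbitrary $3$-jets at any four distinct points. Fix a great circle and take $f_\theta=\langle X+Y,\xi(\theta)\rangle|_M$ with $Y\in\mathcal P$. With $Y$ as an additional variable, the maps above are submersions. By parametric transversality, almost every $Y$ gives a generic family. By Fubini's theorem, almost every $Y$ does so for almost every great circle. Take $\tilde X=X+Y$ for such a $Y$ close to $0$.
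\end{proof}

\section{Height functions and applications}

In this section $n\ge2$ is arbitrary. We prove the following weighted inequality and deduce Theorem \ref{hull} from it. We write $t_+=\max\{t,0\}$.

\begin{proposition}\label{weighted}
Let $\Omega$ be a connected immersed domain with $|X|\le\rho$, and let $K$ be the convex hull of $X(M)$. Then
\begin{equation}\label{e-weighted}
\frac1{|\Sn|}\int_M(\rho-u)(p_{n-1})_+\,d\mu_g\ \ge\ \rho\,r(K)-s(K).
\end{equation}
\end{proposition}

Both sides are continuous in $\rho$ and under $C^2$ convergence of $X$. Until the proposition is proved, we therefore assume that $|X|<\rho$ and that $X$ has the property in Lemma \ref{generic}.

\subsection{A weight on the boundary}
For $\xi\in\Sn$ consider the positive function
\[f_\xi=\rho-\langle X,\xi\rangle\quad\text{on }\Omega.\]
Its differential never vanishes, and its minimum is $\rho-h(\xi)$. Let $\U\subset\Sn$ be the set of directions for which $f_\xi|_M$ is excellent. It is open and has full measure.

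The critical points of $f_\xi$ are the points where $\nu=\pm\xi$. By Lemma \ref{Morse}, only those with $\nu=\xi$ affect the sublevel sets. At such a point $f_\xi=\rho-u$ and the Hessian of $f_\xi|_M$ is $A$, so the index $i(x)$ satisfies
\begin{equation}\label{sign}
(-1)^{i(x)}=\operatorname{sgn}p_n(x).
\end{equation}
We call a nondegenerate point of $\nu^{-1}(\xi)$ a \emph{minimum} if its index is $0$, and a \emph{saddle} if its index is $1$. As the level increases, a minimum creates a component of the sublevel set, and a saddle may merge two components. No other nondegenerate critical point creates or merges components.

Let $\xi\in\U$, and let $x$ be a saddle with value $b$. Let $C_1,C_2$ be the components of $\{f_\xi<b\}$ containing the two ends of its $1$-cell. Define
\[
\alpha(x)=\begin{cases}\max\{\min_{C_1}f_\xi,\ \min_{C_2}f_\xi\}&\text{if }C_1\ne C_2,\\ 0&\text{if }C_1=C_2.\end{cases}
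\]
In the first case $\alpha(x)$ is the value of a unique minimum, which we \emph{pair} with $x$. A minimum is paired exactly when it ceases to be the lowest point of its component. Since $\Omega$ is connected, every minimum except the lowest is paired with exactly one saddle.

For $x\in\nu^{-1}(\U)$ and $\xi=\nu(x)$, we set
\[
\varphi(x)=\begin{cases}f_\xi(x)&\text{if $x$ is a minimum},\\ \alpha(x)^2/f_\xi(x)&\text{if $x$ is a saddle},\\ 0&\text{otherwise}.\end{cases}
\]
On the rest of $M$ we set $\varphi=0$. Since $0\le\alpha(x)<f_\xi(x)$,
\begin{equation}\label{bounds}
0\le\varphi\le\rho-u\quad\text{on }M.
\end{equation}

\begin{lemma}\label{cont}
Suppose that $f_{\xi_0}$ has finitely many critical points, and let $x_0$ be a saddle with value $c$. Assume that any other critical point with value $c$ is nondegenerate and is not a saddle. For $\xi$ near $\xi_0$, let $x(\xi)$ be the saddle near $x_0$. Then $\alpha(x(\xi))$ extends continuously from $\U$ to a neighborhood of $\xi_0$.
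\end{lemma}

\begin{proof}
Choose a small $\epsilon>0$ such that $c$ is the only critical value of $f_{\xi_0}$ in $[c-\epsilon,c+\epsilon]$. For $\xi$ near $\xi_0$, the set $\{f_\xi\le c-\epsilon\}$ moves by an isotopy. This identifies its components for different $\xi$, and the minimum of $f_\xi$ on each component is continuous in $\xi$.

The $1$-cell of $x(\xi)$ is a short arc ending on two of these components, possibly equal, which do not depend on $\xi$. No components merge between the levels $c-\epsilon$ and $f_\xi(x(\xi))$. Hence $\alpha(x(\xi))$ is either identically zero or the larger of two continuous functions.
\end{proof}

In particular, $\varphi$ is continuous on $\nu^{-1}(\U)$. Since the critical values are distinct on $\U$, the pairing is locally constant there.

\subsection{The inequality along a great circle}
Fix a great circle $\xi(\theta)$ for which $f_\theta=f_{\xi(\theta)}$ is generic on $M$. Let $x(\theta)\in\nu^{-1}(\xi(\theta))$ be a branch of nondegenerate critical points, with value $c(\theta)$. Since $Ax'=\xi'$ and $\xi''=-\xi$, we have
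\begin{equation}\label{branch}
c'=-\langle X(x),\xi'\rangle,\qquad \rho-c-c''=\langle A^{-1}\xi',\xi'\rangle.
\end{equation}
For $\xi(\theta)\in\U$, denote the values at minima by $a$ and those at saddles by $b$, and define
\[z(\theta)=\sum_{\text{minima}}a\,a'-\sum_{\text{saddles}}\frac{\alpha^2}{b}\,b'.\]
This function is smooth away from the finitely many exceptional parameters.

\begin{lemma}\label{jump}
At each exceptional parameter $\theta_0$, the one-sided limits of $z$ exist and satisfy $z(\theta_0+)\ge z(\theta_0-)$.
\end{lemma}

\begin{proof}
Let $c$ be the value at which the crossing, birth or death takes place. Choose a small $\epsilon>0$ such that $f_{\theta_0}$ has no other critical value in $[c-\epsilon,c+\epsilon]$, and put $\Omega_\pm=\{f_\theta\le c\pm\epsilon\}$. For $\theta$ near $\theta_0$ these sets move by isotopies, so the map
\[\iota:\pi_0(\Omega_-)\to\pi_0(\Omega_+)\]
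does not depend on $\theta$.

The term of $z$ belonging to a minimum that is nondegenerate at $\theta_0$ is continuous at $\theta_0$. So is the term of each saddle covered by Lemma \ref{cont}. Two cases remain.

\smallskip
\emph{Case 1. A birth or death at a point $x_0$ with $\nu(x_0)=\xi(\theta_0)$.}
On one side of $\theta_0$ there is no critical value in $[c-\epsilon,c+\epsilon]$, so $\iota$ is a bijection. On the other side there are two new critical points, of indices $i$ and $i+1$.

If $i\ge2$, they do not appear in $z$. If $i=1$, the new saddle merges no components, because $\iota$ is injective, and so it has $\alpha=0$.

If $i=0$, the new minimum creates a component. Since $\iota$ is surjective, the new saddle joins this component to one that meets $\Omega_-$. The two new points are therefore paired, and they contribute $aa'-a^2b'/b$ to $z$. As $\theta\to\theta_0$, both points tend to $x_0$. Thus $a,b\to c$, and $a'$, $b'$ have the same limit by \eqref{branch}. Their contribution tends to zero.

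So $z$ has no jump in Case 1.

\smallskip
\emph{Case 2. A crossing of two saddles $x_1,x_2$ with values $b_1,b_2$.}
Up to homotopy, $\Omega_+$ is obtained from $\Omega_-$ by attaching two $1$-cells, whose ends lie on components of $\Omega_-$ independent of $\theta$. Only the order of attachment can change at $\theta_0$. If it does not change, $z$ has no jump. Otherwise label the saddles so that $b_1<b_2$ before $\theta_0$ and $b_1>b_2$ after $\theta_0$. Then
\[b_1'(\theta_0)\ge b_2'(\theta_0).\]

Let $w_j^\pm$ be the limit of $\alpha(x_j)^2$ as $\theta\to\theta_0\pm$. Attaching the cell of a saddle decreases the sum $\sum_C(\min_Cf_\theta)^2$, taken over the components $C$ of the sublevel set, by exactly $\alpha^2$. The total decrease from $\Omega_-$ to $\Omega_+$ is independent of the order. Hence
\[w_1^-+w_2^-=w_1^++w_2^+.\]
We also have $w_1^+\le w_1^-$. Indeed, attaching the cell of $x_2$ first can only enlarge the components at the two ends of the cell of $x_1$. If they then coincide, $w_1^+=0$. If they are distinct, they were distinct before, and their minima have not increased. Therefore
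\[z(\theta_0+)-z(\theta_0-)=\frac{w_1^--w_1^+}{c}\,\big(b_1'(\theta_0)-b_2'(\theta_0)\big)\ge0.\qedhere\]
\end{proof}

For $\xi\in\U$ and a unit vector $v\perp\xi$, put
\[F(\xi,v)=\sum_{x\in\nu^{-1}(\xi)}(-1)^{i(x)}\varphi(x)\,\langle A_x^{-1}v,v\rangle.\]

\begin{lemma}\label{circle}
If $F(\xi(\theta),\xi'(\theta))$ is integrable in $\theta$, then
\[\int_0^{2\pi}F(\xi,\xi')\,d\theta\ \ge\ \int_0^{2\pi}\big(\rho h-h^2+\langle\nabla h,\xi'\rangle^2\big)\,d\theta.\]
\end{lemma}

\begin{proof}
We compute $F+z'$ at a nonexceptional parameter, using \eqref{branch}. The lowest minimum has value $a=\rho-h$ and contributes
\[a(\rho-a-a'')+(aa')'=\rho h-h^2+\langle\nabla h,\xi'\rangle^2.\]
A pair with values $0<a<b$ has $\alpha=a$ and contributes
\begin{align*}
&a(\rho-a-a'')-\frac{a^2}{b}(\rho-b-b'')+\Big(aa'-\frac{a^2}{b}b'\Big)'\\
&\qquad=\Big(a'-\frac ab\,b'\Big)^2+\rho\,a\Big(1-\frac ab\Big)\ \ge\ 0.
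\end{align*}
The other critical points contribute nothing. Hence
\[F+z'\ge\rho h-h^2+\langle\nabla h,\xi'\rangle^2.\]
The same formulas show that $F+z'$ is bounded, so $z'$ is integrable. Since $z$ is periodic, $\int_0^{2\pi}z'\,d\theta$ is minus the sum of its jumps. By Lemma \ref{jump} this is nonpositive, and the result follows.
\end{proof}

\subsection{The relation between $M$ and its convex hull}

\begin{proof}[Proof of Proposition \ref{weighted}]
The Jacobian of the Gauss map is $|p_n|$, and $p_nA^{-1}$ is the cofactor matrix of $A$, which is bounded on $M$. By the area formula, $F$ is integrable over the orthonormal pairs $(\xi,v)$. For each fixed $\theta$, the pair $(\xi(\theta),\xi'(\theta))$ of a random great circle is uniformly distributed. Hence Lemma \ref{circle} applies to almost every great circle, and we may average it.

The mean of $\langle A^{-1}v,v\rangle$ over the unit vectors $v\perp\xi$ is $p_{n-1}/p_n$, and the mean of $\langle\nabla h,v\rangle^2$ is $|\nabla h|^2/n$. Using \eqref{sign} and the area formula, we obtain
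\begin{align*}
\frac1{|\Sn|}\int_M\varphi\,p_{n-1}\,d\mu_g
&=\int_{\U}\sum_{x\in\nu^{-1}(\xi)}\varphi\,\frac{p_{n-1}}{|p_n|}\,d\xi\\
&\ge\int_{\Sn}\Big(\rho h-h^2+\frac1n|\nabla h|^2\Big)d\xi=\rho\,r-s.
\end{align*}
By \eqref{bounds}, $\varphi\,p_{n-1}\le(\rho-u)(p_{n-1})_+$. This proves \eqref{e-weighted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
Translate so that $|X|\le\rho$, and put
\begin{equation}\label{PQ}
P=\frac1{|\Sn|}\int_M|p_{n-1}|\,d\mu_g,\qquad Q=\frac1{|\Sn|}\int_Mp_{n-2}\,d\mu_g.
\end{equation}
By \eqref{rs}, inequality \eqref{e-hull} is equivalent to
\begin{equation}\label{normalized}
\rho P-Q\ge\rho\,r-s.
\end{equation}
By Proposition \ref{Mink}, applied on the orientation cover if necessary,
\[\rho P-Q=\frac1{|\Sn|}\int_M\big(\rho|p_{n-1}|-u\,p_{n-1}\big)d\mu_g.\]
The integrand can be written as
\begin{equation}\label{split}
\rho|p_{n-1}|-u\,p_{n-1}=(\rho-u)(p_{n-1})_++(\rho+u)(-p_{n-1})_+.
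\end{equation}

In case (a), the last term is nonnegative, so \eqref{normalized} follows from Proposition \ref{weighted}.

In case (b), let $\Omega_\epsilon$ be the set of normal vectors $(x,\eta)$ of $M$ with $|\eta|\le\epsilon$, mapped to $\R^{n+1}$ by $X(x)+\eta$. For small $\epsilon$ this is a connected immersed domain. Apply Proposition \ref{weighted} to it with radius $\rho+\epsilon$. As $\epsilon\to0$, its convex hull converges to $K$, and its boundary converges smoothly to $M$ taken once with each unit normal. Since $n$ is even, reversing the normal changes the signs of both $u$ and $p_{n-1}$. The two normals therefore give exactly the two terms on the right of \eqref{split}, and \eqref{normalized} follows.
\end{proof}

\section{A circumradius estimate and applications}

Inequality \eqref{normalized} implies $P^2\ge Q$ whenever $\rho\,r-s\ge\rho^2/4$, that is, whenever $|\rho-2r|\le2\sqrt\delta$. We now show that for $n\le7$ some ball of such a radius contains $K$.

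\begin{proposition}\label{radius}
Let $2\le n\le7$ and $\beta=\sqrt{49/50}$. The circumradius $R$ of a compact convex set $K\subset\R^{n+1}$ satisfies
\[R\le2r+2\beta\sqrt\delta.\]
\end{proposition}

\begin{proof}
Put the circumcenter at the origin. Then there are finitely many unit vectors $e_j$ with $Re_j\in K$, and numbers $\tau_j\ge0$ with $\sum\tau_j=1$ and $\sum\tau_je_j=0$.

For a unit vector $e$, the variable $t=\langle\xi,e\rangle$ has density
\[w(t)=c_n(1-t^2)^{\frac n2-1},\qquad (c_2,\dots,c_7)=\Big(\frac12,\frac2\pi,\frac34,\frac8{3\pi},\frac{15}{16},\frac{16}{5\pi}\Big).\]
Let $\psi=2/w$ on $[\frac14,\frac34]$ and $\psi=0$ elsewhere. Under the probability measure $\psi(\langle\xi,e\rangle)\,d\xi$, the variable $t$ is uniform on $[\frac14,\frac34]$. Its first four moments are
\begin{equation}\label{moments}
\frac12,\qquad\frac{13}{48},\qquad\frac5{32},\qquad\frac{121}{1280}.
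\end{equation}

Let $q_l$ be the squared norm of the degree $l$ component of $\psi(\langle\cdot,e\rangle)$, and set $G=\sum_j\tau_j\psi(\langle\cdot,e_j\rangle)$. The components of $G$ satisfy $G_0=1$ and $\|G_l\|^2\le q_l$. Also $G_1=0$, because $\sum\tau_je_j=0$. Since $h\ge R\langle\cdot,e_j\rangle$ and $\psi\ge0$, the Cauchy-Schwarz inequality and \eqref{delta} give
\[\frac R2\le\int_{\Sn}hG\,d\xi=r+\sum_{l\ge2}\langle h_l,G_l\rangle\le r+\sqrt{B_n\,\delta},\qquad B_n:=\sum_{l\ge2}\frac{q_l}{\lambda_l}.\]
It remains to check that $B_n\le0.98$.

By Parseval's identity,
\[I_n:=\sum_{l\ge0}q_l=\frac4{c_n}\int_{1/4}^{3/4}(1-t^2)^{1-\frac n2}\,dt.\]
Since $\lambda_l$ is increasing, for every $m\ge2$ we have
\begin{equation}\label{tail}
B_n\le\sum_{l=2}^m\frac{q_l}{\lambda_l}+\frac1{\lambda_{m+1}}\Big(I_n-\sum_{l=0}^mq_l\Big).
\end{equation}
Let $N_l$ be the dimension of the space of spherical harmonics of degree $l$, and let $L_l$ be the corresponding Legendre polynomial, with $L_l(1)=1$. By the addition theorem \cite{Gr}, $q_l=N_l\big(2\int_{1/4}^{3/4}L_l\,dt\big)^2$. We have $L_1=t$, $L_2=((n+1)t^2-1)/n$, $N_1=n+1$ and $N_2=n(n+3)/2$. So \eqref{moments} gives
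\[q_0=1,\qquad q_1=\frac{n+1}4,\qquad q_2=\frac{(n+3)(13n-35)^2}{4608\,n}.\]
The integrals $I_n$ are elementary. For $n\le6$, evaluating them and using \eqref{tail} with $m=2$ yields
\[
\begin{array}{c|ccccc}
n&2&3&4&5&6\\ \hline
I_n\le&4&3.75&3.83&4.13&4.62\\
B_n\le&0.47&0.45&0.50&0.64&0.88
\end{array}
\]

For $n=7$ we take $m=4$. Here
\[L_3=\frac{10t^3-3t}7,\qquad L_4=\frac{40t^4-20t^2+1}{21},\qquad N_3=112,\qquad N_4=294,\]
so that
\[q_1=2,\qquad q_2=\frac{35}{36},\qquad q_3=\frac1{112},\qquad q_4=\frac{3721}{13824}.\]
A primitive of $(1-t^2)^{-5/2}$ is $y+y^3/3$, where $y=t/\sqrt{1-t^2}$. Hence
\[I_7=\frac{5\pi}4\Big(\frac{30}{7\sqrt7}-\frac{46}{45\sqrt{15}}\Big)<5.33,\qquad I_7-\sum_{l=0}^4q_l<1.08.\]
Now \eqref{tail} gives
\[B_7\le\frac79\cdot\frac{35}{36}+\frac7{20}\cdot\frac1{112}+\frac7{33}\cdot\frac{3721}{13824}+\frac7{48}\cdot1.08<0.975.\qedhere\]
\end{proof}

We can now prove the main result.

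\begin{proof}[Proof of Theorem \ref{main}]
In the notation \eqref{PQ}, inequality \eqref{e-main} reads $P^2\ge Q$. Round spheres give equality. Note also that every component of $M$ has a point where $p_{n-1}\ne0$, since $A$ is definite at a point farthest from the origin.

\smallskip
\emph{Case 1. $\Omega$ is connected in (a), or $M$ is connected in (b).}
By Proposition \ref{radius}, we may apply \eqref{normalized} with $\rho=2r+2\beta\sqrt\delta$. Since $s=r^2-\delta$, this gives
\[\rho P-Q\ \ge\ \frac{\rho^2}4-\Big(\frac\rho2-r\Big)^2+\delta=\frac{\rho^2}4+\frac\delta{50}.\]
Therefore
\begin{equation}\label{stab}
P^2-Q\ \ge\ \Big(P-\frac\rho2\Big)^2+\frac\delta{50}\ \ge\ 0.
\end{equation}

Suppose that $P^2=Q$. Then $\delta=0$ and $P=\rho/2=r$. In particular $K$ is a ball of radius $r$. Let $M_0$ be the closed set of points of $M$ that are mapped into $\partial K$. Every point of $\partial K$ is an extreme point of $K$, so $X(M_0)=\partial K$ and $|M_0|\ge|\Sn|r^n$. At each point of $M_0$ the hypersurface touches $\partial K$ from inside, so $|p_{n-1}|\ge r^{1-n}$ there. Thus
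\[r=P\ \ge\ \frac{|M_0|}{|\Sn|}\,r^{1-n}+\frac1{|\Sn|}\int_{M\setminus M_0}|p_{n-1}|\,d\mu_g.\]
It follows that $|M_0|=|\Sn|r^n$, and that $p_{n-1}=0$ on the open set $M\setminus M_0$. Hence $M_0=\{p_{n-1}\ne0\}$ is open as well as closed. It meets every component of $M$, so $M_0=M$. Then $X:M\to\partial K$ is a Riemannian covering between manifolds of equal volume, and so it is a diffeomorphism.

\smallskip
\emph{Case 2. There are at least two components.}
Let $P_j,Q_j$ be the quantities \eqref{PQ} for the components of $\Omega$ in (a), or of $M$ in (b). Each $P_j$ is positive, so Case 1 gives
\[Q=\sum_jQ_j\le\sum_jP_j^2<\Big(\sum_jP_j\Big)^2=P^2.\qedhere\]
\end{proof}

\begin{remark}
In the connected case, \eqref{stab} is a stability estimate: the deficit of $M$ is at least $1/50$ times the deficit of its convex hull. By \eqref{delta}, it therefore controls the squared $L^2$ distance from $h$ to the support function of a ball.
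\end{remark}

\begin{remark}
In any dimension, if the circumradius of $K$ is at most its mean width, the argument of Case 1 applies with $\rho=2r$. It gives $P^2-Q\ge(P-r)^2+\delta$, and hence \eqref{e-main} with its equality case. Some restriction on $n$ is needed in Proposition \ref{radius}, however. A segment has $s=0$, and for $n\ge10$ it has $R>4r=2r+2\sqrt\delta$.
\end{remark}

\end{document}
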